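\documentclass[11pt,reqno]{amsart}

\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\setlist{itemsep=0pt,topsep=0.35em,parsep=0pt,partopsep=0pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Jac}{Jac}

\title[Factorial residues modulo a prime polynomial]
{Factorial Residues Modulo a Prime Polynomial:\\
The Erd\H{o}s--Graham Density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a prime \(P\in\F_q[T]\) of degree \(d\), let \(A_P\) be the set of
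residues modulo \(P\) of Thakur's factorials \(z!\) with \(\deg z<d\).
We show that
\[
  |A_P|\sim(1-e^{-1})q^d
\]
for almost all \(P\), when \(d\to\infty\) and the characteristic \(p\)
satisfies \(d\log d=o(\log p)\). Moreover, the number of factorials in a
residue class follows the Poisson law of mean one. This is the
Erd\H{o}s--Graham asymptotic for function fields of large
characteristic. The proof writes \(1/z!\) in terms of divided
differences, which turns it into a polynomial self-map of
\(d\)-dimensional space. We show that the monodromy group of this map is
the full symmetric group.
\end{abstract}

\maketitle

\section{Introduction}

For a prime number \(p\), consider the set
\[
  A_p=\{n!\pmod p:1\leq n<p\}.
\]
A question of Erd\H{o}s and Graham \cite[p.~96]{EG}, Problem~\#478 in
\cite{Bloom}, is whether
\begin{equation}\label{eq:EG}
  |A_p|\sim(1-e^{-1})p.
\end{equation}
This is what happens for a random map. The random model, studied for
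factorials by Cobeli, V\^aj\^aitu and Zaharescu \cite{CVZ}, predicts more
precisely that a proportion \(e^{-1}/m!\) of the classes contain exactly
\(m\) factorials.

The known bounds are far from \eqref{eq:EG}. The quotients
\(n!/(n-1)!\) give \(|A_p|\geq\sqrt{p-1}\), and Grebennikov, Sagdeev,
Semchankau and Vasilevskii \cite{GSSV} gained a factor \(\sqrt2-o(1)\).
Hu \cite{Hu1} passed the square root by proving \(|A_p|\gg p^{8/15}\)
with incidence geometry, and treated related sequences in \cite{Hu2}.
With Lewko's incidence theorem \cite{Lewko}, the same argument gives the
exponent \(6/11\). For results on the omitted classes, see
\cite{BLSS,KM}.

We prove the asymptotic \eqref{eq:EG}, together with the Poisson law, in
the function field setting. From now on \(q\) is a power of \(p\). The
counterpart over \(\F_q[T]\) of Euler's product for the factorial is
Thakur's geometric factorial \cite{Thakur},
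\begin{equation}\label{eq:factorial}
  z!=\prod_{a\text{ monic}}\Bigl(1+\frac za\Bigr)^{-1}.
\end{equation}
If \(z\in\F_q[T]\), then \(1/z!\in\F_q[T]\). Let \(P\) be a prime, that
is, a monic irreducible polynomial, of degree \(d\). Put
\[
  A_P=\{z!\pmod P:\deg z<d,\ P\nmid 1/z!\}\subset(\F_q[T]/P)^\times,
\]
and let \(\nu_P(a)\) count those \(z\) in this definition for which
\(z!\equiv a\pmod P\). The condition \(P\nmid1/z!\) removes at most
\(dq^{d-1}\) of the \(q^d\) polynomials. As in the integers, the
recurrence \(z!/(z+1)!=(z+2)/(z+1)\) gives a lower bound only of the size
\(q^{d/2}\).

Our main theorem determines the density.

\begin{theorem}\label{thm:main}
Let \(d\geq4\) and \(p>d^d\). For all but a proportion \(O(d^3/q)\) of
the primes \(P\) of degree \(d\), and all integers \(0\leq m<r<d\),
\begin{equation}\label{eq:main}
  \frac{|\{a\in(\F_q[T]/P)^\times:\nu_P(a)=m\}|}{q^d}
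  =\frac{e^{-1}}{m!}
   +O\Bigl(\frac1{m!\,(r-m)!}+\frac{d^{3rd}}{\sqrt q}\Bigr).
\end{equation}
In particular, if \(d\to\infty\) and \(d\log d=o(\log p)\), then for these
primes the left side tends to \(e^{-1}/m!\) for each fixed \(m\), and
\[
  |A_P|\sim(1-e^{-1})q^d.
\]
\end{theorem}

The first step of the proof already gives a lower bound with no
exceptional primes and no condition on the characteristic.

\begin{theorem}\label{thm:all}
For every \(q\) and every prime \(P\) of degree \(d\),
\[
  |A_P|\geq\Bigl(1-\frac{d^2}{q}\Bigr)\Bigl(\frac qd\Bigr)^d.
\]
Thus \(|A_P|=(q^d)^{1-o(1)}\) when \(q\to\infty\) and
\(\log d=o(\log q)\).
\end{theorem}

These theorems concern large constant fields. They do not settle the case
of fixed \(q\), and they do not improve the known bounds for the integer
set \(A_p\).

The link between value sets and monodromy goes back to Birch and
Swinnerton-Dyer \cite{BSD}, who found the density of the values of a
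general polynomial of fixed degree. Monodromy computations have since
given large-\(q\) analogues of many conjectures on integers; see
\cite{BBR} for primes in short intervals and \cite{Xie} for another
problem of Erd\H{o}s. We know of no earlier result of this kind for
factorials. The one-variable theory does not apply, since the natural
polynomial representing \(z\mapsto1/z!\) on \(\F_q[T]/P\) has degree
\(1+q+\dots+q^{d-1}\).

Our starting point is the identity
\[
  \frac1{z!}=\prod_{i\geq0}\bigl(1+z[T,T^q,\dots,T^{q^i}]\bigr),
\]
in which the brackets are divided differences. Evaluating it at the
\(d\) roots of \(P\) gives a map \(\Phi:\A^d\to\A^d\) whose coordinates
are products of \(d\) affine-linear forms. The main work is to show that
\(\Phi\) has full symmetric monodromy. We first find a transposition, by
moving a critical point towards a line on which \(d-1\) of the forms
vanish. We then use the fact that \(\Phi\) is affine-linear in the
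constant term of \(z\). The resulting lines, together with a
connectedness theorem, exclude every intermediate cover. The first step
borrows from the study of critical points of products of linear forms
\cite{OT,Varchenko}. The second follows the use of connectedness by
Gaffney and Lazarsfeld \cite{GL}.

Every implied constant below is absolute.

\section{Connectedness and point counting}

We need two results from algebraic geometry. The first is a case of the
connectedness theorem \cite[Th\'eor\`eme~7.1]{Jouanolou}, which is valid
in every characteristic.

\begin{theorem}[Bertini]\label{thm:bertini}
Let \(Y\) be an irreducible projective variety over an algebraically
closed field, and let \(\pi:Y\to\PP^d\) be a surjective morphism, with
\(d\geq2\). Then \(\pi^{-1}(L)\) is connected for every line
\(L\subset\PP^d\).
\end{theorem}

The second is an explicit Lang--Weil estimate \cite[Theorem~7.1]{CM}.

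\begin{theorem}[Cafure--Matera]\label{thm:CM}
Let \(W\) be an absolutely irreducible affine variety over \(\F_q\), of
dimension \(d\geq1\) and degree \(\delta\). If \(q>2(d+1)\delta^2\), then
\[
  \bigl||W(\F_q)|-q^d\bigr|
  \leq(\delta-1)(\delta-2)q^{d-1/2}+5\delta^{13/3}q^{d-1}.
\]
\end{theorem}

We also use B\'ezout's inequality, and the elementary fact that an affine
variety over \(\overline\F_q\) of dimension \(n\) and degree \(\delta\)
has at most \(\delta q^n\) points with coordinates in \(\F_q\).

\section{Factorials and divided differences}

Let \(k=\overline\F_q\). Fix a root \(\theta\) of \(P\) and put
\(\theta_j=\theta^{q^j}\), with indices modulo \(d\). Let
\(V\cong\A^d\) be the space of polynomials over \(k\) of degree less than
\(d\). An \emph{arc} is a set
\(\alpha(j,i)=\{j,\dots,j+i\}\subset\mathbb Z/d\mathbb Z\) with
\(0\leq i<d\). The divided difference of \(z\in V\) on an arc is
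\[
  z[\alpha]=\sum_{l\in\alpha}
  \frac{z(\theta_l)}{\prod_{l'\in\alpha\setminus\{l\}}(\theta_l-\theta_{l'})}.
\]
Define
\[
  \ell_{j,i}(z)=1+z[\alpha(j,i)],\qquad
  \Phi_j=\prod_{i=0}^{d-1}\ell_{j,i},\qquad
  \Phi=(\Phi_0,\dots,\Phi_{d-1}):V\to\A^d.
\]
We call the \(\ell_{j,i}\) the \emph{factors}. By Newton interpolation,
the \(d\) factors of any one \(\Phi_j\) are affine coordinates on \(V\).

\begin{lemma}\label{lem:formula}
If \(z\in\F_q[T]\) has degree less than \(d\), then \(1/z!\) belongs to
\(\F_q[T]\), and its value at \(\theta_j\) is \(\Phi_j(z)\).
\end{lemma}

\begin{proof}
Carlitz's polynomial \(e_i(X)=\prod_{\deg b<i}(X+b)\) is \(\F_q\)-linear
\cite{Carlitz}. The monic \(a\) of degree \(i\) therefore contribute
\[
  \frac{e_i(T^i+z)}{e_i(T^i)}=1+\frac{e_i(z)}{e_i(T^i)}
\]
to \(1/z!\). Since \(z(T^{q^l})=z^{q^l}\), the divided difference of
\(z\) at \(T,T^q,\dots,T^{q^i}\) is the value at \(X=z\) of a fixed
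polynomial in \(\F_q(T)[X]\) of degree \(q^i\). That polynomial vanishes
when \(\deg z<i\) and equals \(1\) when \(z=T^i\), so it is
\(e_i(X)/e_i(T^i)\). A divided difference of \(z\) is a polynomial over
\(\F_q\) in the nodes, and it is zero for \(i\geq d\). It remains to put
\(T=\theta_j\).
\end{proof}

Let \(J=\Jac(\Phi_0,\dots,\Phi_{d-1})\) be the Jacobian determinant with
respect to the coefficients of \(z\). At \(z=-1\) we have
\(\ell_{j,0}=0\) and \(\ell_{j,i}=1\) for \(i\geq1\). The differential of
\(\Phi_j\) there is evaluation at \(\theta_j\), so \(J(-1)\neq0\). Hence
\(\Phi\) is dominant and separable, of some degree \(D\leq d^d\). Let
\(V^\circ\) be the open set where \(J\Phi_0\cdots\Phi_{d-1}\neq0\). On
\(V(\F_q)\) we have \(\Phi_j=\Phi_0^{q^j}\), and \(\deg(J\Phi_0)\leq d^2\).
Therefore
\begin{equation}\label{eq:discard}
  |V(\F_q)\setminus V^\circ|\leq d^2q^{d-1}.
\end{equation}

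\begin{proof}[Proof of Theorem~\ref{thm:all}]
A point of \(V^\circ\) is isolated in its fibre. By B\'ezout's
inequality, a fibre of \(\Phi\) has at most \(d^d\) such points. Now apply
Lemma~\ref{lem:formula} and \eqref{eq:discard}.
\end{proof}

For the rest of the paper, \(d\geq4\) and \(p>d^d\). We next specify the
exceptional primes. Put \(N_i=\prod_{l=0}^{i-1}(T-\theta_l)\). Then
\begin{equation}\label{eq:kappa}
  N_{d-1}[\alpha]=
  \begin{cases}
    \kappa_\alpha,&d-1\in\alpha,\\
    0,&d-1\notin\alpha,
  \end{cases}
  \qquad\text{where}\quad
  \kappa_\alpha=\prod_{l\notin\alpha}(\theta_{d-1}-\theta_l).
\end{equation}
For \(j\geq1\), \(i\geq0\) and \(j+i\leq d-2\), put
\[
  \lambda_{j,i}=-\sum_{l=i+1}^{d-2}N_l[\alpha(j,i)],\qquad
  \mu_j=\sum_{i=0}^{d-2-j}
  \frac1{\lambda_{j,i}\prod_{l=1}^{i}(\theta_j-\theta_{j+l})}.
\]
Let \(\alpha_*=\{d-2,d-1,0\}\). We call \(P\) \emph{regular} if
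\begin{enumerate}[label=\textup{(R\arabic*)},leftmargin=3em]
\item every \(\lambda_{j,i}\) is nonzero;
\item \(\mu_j\neq0\) for \(1\leq j\leq d-2\);
\item \(\kappa_\alpha\neq\kappa_{\alpha_*}\) for every arc
      \(\alpha\neq\alpha_*\) containing \(d-1\).
\end{enumerate}
Taking \(q\)th powers shows that these conditions do not depend on the
choice of \(\theta\).

\begin{lemma}\label{lem:regular}
All but a proportion \(O(d^3/q)\) of the primes of degree \(d\) are
regular.
\end{lemma}

\begin{proof}
Treat the \(\theta_j\) as indeterminates over \(\F_p\). The polynomial
\(N_l[\alpha(j,i)]\) is homogeneous of degree \(l-i\). Thus the lowest
homogeneous part of \(\lambda_{j,i}\) is
\[
  (\theta_0+\dots+\theta_i)-(\theta_j+\dots+\theta_{j+i})\neq0.
\]
If all the \(\theta_j\) are multiplied by \(\varepsilon\), the \(i\)th
term of \(\mu_j\) has order exactly \(-i-1\) at \(\varepsilon=0\). Hence
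\(\mu_j\neq0\). Finally, the \(\kappa_\alpha\) are distinct monomials in
the independent variables \(\theta_{d-1}-\theta_l\).

After clearing denominators, regularity follows from the nonvanishing of
one nonzero polynomial of degree \(O(d^3)\) in
\(\theta_0,\dots,\theta_{d-1}\). The conjugates of
\(\theta\in\F_{q^d}\) are independent linear forms in its coordinates over
\(\F_q\). So this polynomial vanishes for \(O(d^3q^{d-1})\) elements
\(\theta\), whereas \(\gg q^d\) elements have degree \(d\).
\end{proof}

\section{A transposition in the monodromy group}

In this section and the next, \(P\) is regular. Write
\(w_0,\dots,w_{d-1}\) for the coordinates on the target of \(\Phi\). Let
\(G\leq S_D\) be the Galois group of the Galois closure of
\(k(V)/k(w_0,\dots,w_{d-1})\). Since \(p>D\), ramification over any prime
divisor is tame, and the residue extensions are separable.

We use the coordinates \(x_0,\dots,x_{d-2},t\) given by
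\[
  z=\sum_{i=0}^{d-2}(x_i-1)N_i+tN_{d-1}.
\]
Then \(x_i=\ell_{0,i}\) and \(\Phi_0=(1+t)x_0\cdots x_{d-2}\). Let
\(\Lambda\) be the line \(x_0=\dots=x_{d-2}=0\). Define a derivation
\(\partial\) and polynomials \(\gamma_i\) by
\[
  \partial f=\Jac(f,\Phi_1,\dots,\Phi_{d-1}),\qquad
  \gamma_i=\partial x_i.
\]

\begin{lemma}\label{lem:line}
The following hold on \(\Lambda\).
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.1em]
\item For \(1\leq j\leq d-1\), the polynomial \(\Phi_j\) has degree
      \(j+1\) in \(t\). Moreover, \(\Phi_1\) is a constant multiple of
      \(t(1+t)\).
\item None of \(\gamma_0,\dots,\gamma_{d-2}\) vanishes identically.
\end{enumerate}
\end{lemma}

\begin{proof}
Let \(j\geq1\). By \eqref{eq:kappa}, the \(j+1\) factors of \(\Phi_j\)
whose arcs contain \(d-1\) have degree one on \(\Lambda\). The other
factors are the nonzero constants \(\lambda_{j,i}\). Also
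\(\ell_{1,d-2}=(\theta_{d-1}-\theta_0)t\) and \(\ell_{1,d-1}=1+t\) on
\(\Lambda\). This proves (i).

For (ii), use the coordinates \(u_l=z(\theta_l)\). Only \(u_{d-1}\)
varies on \(\Lambda\). Form the matrix whose row \(j\), for
\(1\leq j\leq d-1\), lists the values of \(\dd\log\Phi_j\) on
\[
  \frac{\partial}{\partial u_0},\ \dots,\
  \frac{\partial}{\partial u_{d-2}},\
  u_{d-1}\frac{\partial}{\partial u_{d-1}}.
\]
Restrict it to \(\Lambda\) and evaluate at \(u_{d-1}=\infty\). A factor
whose arc contains \(d-1\) contributes \((0,\dots,0,1)\) to its row. Every
other factor of \(\Phi_j\) involves only \(u_j,\dots,u_{d-2}\). Thus the
first column is zero, and the remaining square block is upper triangular
with diagonal \(\mu_1,\dots,\mu_{d-2},d\). This block is invertible.

It follows that, on \(\Lambda\), the derivation \(\partial\) is a nonzero
multiple of a vector whose coordinates in the above basis tend to
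\((1,0,\dots,0)\). Each \(x_i\) is independent of \(u_{d-1}\) and has a
nonzero coefficient of \(u_0\). Hence \(\partial x_i\neq0\) on
\(\Lambda\).
\end{proof}

In particular, \(\dd\Phi_1,\dots,\dd\Phi_{d-1}\) are independent at the
generic point of \(\Lambda\). Part (ii) also shows that each of the
\(d-1\) hyperplanes \(x_i=0\) dominates the hyperplane \(w_0=0\).
Consequently,
\begin{equation}\label{eq:D}
  D\geq d-1.
\end{equation}

The Jacobian is
\begin{equation}\label{eq:J}
  J=\partial\Phi_0
   =(1+t)\sum_{i=0}^{d-2}\gamma_i\prod_{l\neq i}x_l
    +(\partial t)\prod_{l=0}^{d-2}x_l.
\end{equation}
Its lowest homogeneous part in the \(x_i\), over the field \(k(t)\), is a
unit times \(\sum_i\gamma_i|_\Lambda\prod_{l\neq i}x_l\). This form is
irreducible, because it is linear in \(x_0\) with coprime coefficients.
So exactly one irreducible factor of \(J\) vanishes on \(\Lambda\), and it
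occurs with multiplicity one. Let \(R_0\) be its zero set.

For \(1\leq i\leq d-2\), the affine subspace \(x_0=x_i=0\) lies in
\(\{J=0\}\) and contains \(\Lambda\). It is therefore contained in
\(R_0\). Replacing \(\theta\) by \(\theta_j\), we obtain irreducible
components \(R_j\) of \(\{J=0\}\), not necessarily distinct, with
\begin{equation}\label{eq:flats}
  \{\ell_{j,0}=\ell_{j,i}=0\}\subset R_j\qquad(1\leq i\leq d-2).
\end{equation}

Let \(K=k(R_0)\), let \(z\in V(K)\) be the generic point of \(R_0\), and
put \(\varepsilon=x_0(z)\). At \(z\) the Jacobian vanishes, while
\(\dd\Phi_1,\dots,\dd\Phi_{d-1}\) are independent. No \(\Phi_j\) vanishes
there, by Lemma~\ref{lem:line} and \eqref{eq:J}. Hence there are unique
\(s_1,\dots,s_{d-1}\in K\) such that
\begin{equation}\label{eq:critical}
  \varepsilon\,\dd\log\Phi_0=\sum_{j=1}^{d-1}s_j\,\dd\log\Phi_j
\end{equation}
as covectors of \(V\) at \(z\).

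\begin{lemma}\label{lem:valuation}
There is a discrete valuation \(v\) of \(K\), trivial on \(k\), with the
following properties. The point \(z\) reduces to the generic point of
\(\Lambda\), and \(v(x_i(z))=1\) for all \(i\). The \(s_j\) are integral,
and their residues \(\bar s_j\) are linearly independent over \(k\).
\end{lemma}

\begin{proof}
Blow up \(\Lambda\), and use the chart with coordinates \(x_0\), \(t\) and
\(g_i=x_0/x_i\neq0\), where \(g_0=1\). By \eqref{eq:J}, the strict
transform of \(\{J=0\}\) has the equation
\[
  (1+t)\sum_i\gamma_ig_i+x_0\,\partial t=0.
\]
Over \(k(t)\), it meets \(x_0=0\) in the reduced hyperplane
\(\sum_i\gamma_i|_\Lambda\,g_i=0\). Its local ring at the generic point of
this hyperplane is a discrete valuation ring with uniformiser \(x_0\) and
fraction field \(K\). This defines \(v\), and \(v(x_i(z))=1\).

The left side of \eqref{eq:critical} is
\(\sum_ig_i\,\dd x_i+\varepsilon\,\dd t/(1+t)\). The forms on the right
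are integral and have independent reductions. Thus the \(s_j\) are
integral, and
\[
  \sum_i\bar g_i\,\dd x_i=\sum_j\bar s_j\,\dd\log\Phi_j.
\]
Write \(f_j=\Phi_j|_\Lambda\in k[t]\). Over \(k(t)\), the map
\(s\mapsto\sum_js_j\,\dd\log\Phi_j\) is an isomorphism onto the covectors
that annihilate \(\partial\). It takes the hyperplane
\begin{equation}\label{eq:hyperplane}
  \sum_js_jf_j'/f_j=0
\end{equation}
onto the space of \(\sum_ig_i\,\dd x_i\) with \(\sum_i\gamma_ig_i=0\).
Hence \(\bar s\) spans the generic line in \eqref{eq:hyperplane}.

Suppose that \(\sum_jn_j\bar s_j=0\) with \(0\neq n\in k^{d-1}\). Then
\((f_j'/f_j)_j\) is proportional to \(n\), so the ratio of \(f_1'/f_1\) to
\(f_2'/f_2\) is constant. Comparing degrees gives
\(3f_1'/f_1=2f_2'/f_2\). The residues at \(t=0\) then give \(3=2e\) in
\(k\), where \(e\in\{0,1,2,3\}\) is the order of \(f_2\) at \(0\). This is
impossible, since \(p>3\).
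\end{proof}

The map \(\Phi\) is not finite, so we must also control points at
infinity. For a factor \(\ell\), let \(\ell^{\mathrm{lin}}\) be its linear
part.

\begin{lemma}\label{lem:escape}
Let \(F\supset k\) be a field with a valuation that is trivial on \(k\).
Suppose that \(y\in V(F)\) is not integral. Then there is \(\xi\in V(F)\)
such that, for every factor \(\ell\),
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.1em]
\item \(\ell^{\mathrm{lin}}(\xi)=0\) if \(\ell(y)\) is integral;
\item \(\ell^{\mathrm{lin}}(\xi)/\ell(y)\) is a unit with residue \(1\)
      otherwise.
\end{enumerate}
For every \(j\), the number \(n_j\) of factors of \(\Phi_j\) of the second
kind satisfies \(1\leq n_j\leq d\).
\end{lemma}

\begin{proof}
Let \(U\subset V\) be the common kernel of the \(\ell^{\mathrm{lin}}\)
with \(\ell(y)\) integral. Choose a complement \(U'\) over \(k\), and write
\(y=\xi+y'\) accordingly. Those linear parts span the dual of \(U'\), so
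\(y'\) is integral. Both assertions now follow from
\(\ell(y)=\ell^{\mathrm{lin}}(\xi)+\ell(y')\). Finally, \(n_j\geq1\)
because the factors of \(\Phi_j\) are affine coordinates.
\end{proof}

\begin{lemma}\label{lem:transposition}
The closure \(B_j\) of \(\Phi(R_j)\) is a hypersurface. Its inertia groups
in \(G\) are each generated by a transposition.
\end{lemma}

\begin{proof}
It is enough to treat \(j=0\). Near a general point of \(\Lambda\), the
fibre of \((\Phi_1,\dots,\Phi_{d-1})\) through that point is a smooth
curve on which every \(x_i\) is a local parameter. So \(\Phi_0\) has an
isolated zero on this curve, and \(\Phi\) is quasi-finite near the point.
Hence \(B_0\) is a hypersurface. Since \(J\) vanishes simply on \(R_0\),
the ramification index of \(R_0\) is two.

Let \(\beta\) be an irreducible equation of \(B_0\). The differential of
\(\beta\circ\Phi\) vanishes on every ramified prime divisor of \(V\) over
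\(B_0\). At \(z\) the differential of \(\Phi\) has rank \(d-1\). By
\eqref{eq:critical}, it follows that at \(\Phi(z)\)
\begin{equation}\label{eq:conormal}
  \dd\beta\quad\text{is a nonzero multiple of}\quad
  \varepsilon\frac{\dd w_0}{w_0}-\sum_{j=1}^{d-1}s_j\frac{\dd w_j}{w_j}.
\end{equation}

\smallskip
\noindent\emph{No divisor over \(B_0\) lies at infinity.}
Extend the valuation of \(B_0\) to \(k(V)\), and suppose that the generic
point \(y\) of \(V\) is not integral. Take \(\xi\) and \(n_j\) from
Lemma~\ref{lem:escape}. For \(\rho\in k^\times\), the point
\(y+(\rho-1)\xi\) is not integral either. Its image under \(\Phi\) is
integral, and reduces to the generic point of the translate
\[
  (\rho^{n_0},\dots,\rho^{n_{d-1}})\cdot B_0.
\]
These translates therefore avoid the dense open set over which \(\Phi\) is
finite, so there are only finitely many of them. As \(k^\times\) is
divisible, they all equal \(B_0\). Thus \(\beta\) is homogeneous for the
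weights \(n_j\). Euler's identity and \eqref{eq:conormal} give
\(n_0\varepsilon=\sum_{j\geq1}n_js_j\). Reducing modulo \(v\) contradicts
Lemma~\ref{lem:valuation}, since \(1\leq n_j<p\). Hence every extension of
the valuation of \(B_0\) is centred on \(V\). Its centre dominates
\(B_0\), so it is a prime divisor of \(V\).

\smallskip
\noindent\emph{There is only one ramified point.}
Let \(z'\in V(\overline K)\) lie on a ramified divisor over \(B_0\), with
\(\Phi(z')=\Phi(z)\). By \eqref{eq:conormal}, the relation
\eqref{eq:critical} holds at \(z'\) with the same \(\varepsilon\) and
\(s_j\). We show that \(z'=z\). Extend \(v\) to \(\overline K\).

If \(z'\) is not integral, apply Lemma~\ref{lem:escape} to it and evaluate
\eqref{eq:critical} on \(\xi\). This gives
\(\sum_{j\geq1}n_j\bar s_j=0\), which is again a contradiction. So \(z'\)
is integral. For \(j\geq1\) the value \(\Phi_j(z')=\Phi_j(z)\) is a unit.
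All its factors, including \(1+t(z')\), are then units.

Put
\[
  H_i=\sum_{j=1}^{d-1}s_j\frac{\partial\log\Phi_j}{\partial x_i},
\]
a rational function on \(V\) with coefficients in \(K\). The
\(\dd x_i\)-component of \eqref{eq:critical} says that
\(x_iH_i=\varepsilon\) at both \(z\) and \(z'\). Since \(H_i(z')\) is
integral, \(v(x_i(z'))\leq1\). On the other hand,
\[
  \sum_{i=0}^{d-2}v(x_i(z'))=v(\Phi_0(z'))=v(\Phi_0(z))=d-1.
\]
Thus every term equals one, and \(z'\) reduces to a point of \(\Lambda\).
The polynomials \(\Phi_1\) and \(\Phi_2\) have coprime degrees on
\(\Lambda\), so they generate \(k(t)\). Since \(z\) reduces to the generic
point of \(\Lambda\), it follows that \(z\) and \(z'\) have the same
reduction.

Finally, the map \((x_0H_0,\dots,x_{d-2}H_{d-2},\Phi_1)\) takes the same
value at \(z\) and \(z'\). In the notation of the proof of
Lemma~\ref{lem:valuation}, its Jacobian in the coordinates \(x_i,t\)
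reduces to \(f_1'(t)\prod_i\bar g_i\neq0\). The uniqueness part of
Hensel's lemma gives \(z'=z\).

\smallskip
A divisor of residue degree \(f\) over \(B_0\) supplies \(f\) distinct
points above \(\Phi(z)\). Hence \(R_0\) is the only ramified divisor over
\(B_0\), and it has residue degree one and ramification index two. A
generator of the tame inertia group is therefore a transposition.
\end{proof}

\section{Lines and the full symmetric group}

Choose a complement \(V'\) to the constants in \(V\) that contains \(T\)
and \(N_{d-1}\). Write \(z=b+\zeta\), with \(b\in k\) and \(\zeta\in V'\).
Divided differences of positive order ignore constants, so
\begin{equation}\label{eq:ruled}
  \Phi_j(b+\zeta)=\bigl(b+1+\zeta(\theta_j)\bigr)\phi_j(\zeta),
  \qquad \phi_j=\prod_{i=1}^{d-1}\ell_{j,i}.
\end{equation}
On the open set \(U\subset V'\) where some \(\phi_j\) is nonzero, \(\Phi\)
extends to a morphism \(\PP^1\times U\to\PP^d\). It maps each
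\(\PP^1\times\{\zeta\}\) isomorphically onto a line.

\begin{lemma}\label{lem:focal}
For general \(\zeta\in U\), the extended map is \'etale at every point of
\(\PP^1\times\{\zeta\}\) outside \(R_0\cup\dots\cup R_{d-2}\).
\end{lemma}

\begin{proof}
Consider
\[
  \zeta_*=-T-N_{d-1}/\kappa_{\alpha_*}.
\]
By \eqref{eq:kappa} and (R3), the factors with \(i\geq1\) that vanish at
\(\zeta_*\) are exactly
\[
  \ell_{0,1},\ \ell_{1,1},\ \dots,\ \ell_{d-3,1},\ \ell_{d-2,2}.
\]
The linear parts of the first \(d-2\) of them have common kernel
\(kN_{d-1}\) in \(V'\), and the linear part of the last is nonzero on
\(N_{d-1}\). Thus \(\phi_0,\dots,\phi_{d-2}\) vanish at \(\zeta_*\) with
independent differentials, while \(\phi_{d-1}(\zeta_*)\neq0\).

At \((\infty,\zeta_*)\), the function \(1/\Phi_{d-1}\) is a local equation
of \(b=\infty\). The functions \(\Phi_j/\Phi_{d-1}\), for \(j\leq d-2\),
restrict on that divisor to the local coordinates \(\phi_j/\phi_{d-1}\).
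So the extended map is \'etale at \((\infty,\zeta_*)\), and hence at
\((\infty,\zeta)\) for general \(\zeta\).

By \eqref{eq:ruled}, \(J\) has degree at most \(d-1\) in \(b\), and
\[
  J(b+\zeta_*)=c\prod_{j=0}^{d-2}(b+1-\theta_j),\qquad c\neq0.
\]
The \(d-1\) roots are distinct, and by \eqref{eq:flats} the \(j\)th one
lies on \(R_j\). Let \(J_1\) be the reduced equation of
\(R_0\cup\dots\cup R_{d-2}\). It divides \(J\), and \(J_1(b+\zeta_*)\) is
a nonzero polynomial with \(d-1\) roots. Hence \(J/J_1\) does not depend
on \(b\). It is nonzero for general \(\zeta\), which proves the lemma.
\end{proof}

\begin{theorem}\label{thm:monodromy}
If \(d\geq4\), \(p>d^d\) and \(P\) is regular, then \(G=S_D\).
\end{theorem}

\begin{proof}
Let \(H\) be the normal subgroup generated by the transpositions in
\(G\). Its orbits form a system of blocks. This corresponds to an
intermediate field \(M\), whose degree over \(k(w_0,\dots,w_{d-1})\) is
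the number of orbits. Let \(\pi:Y\to\PP^d\) be the normalisation of
\(\PP^d\) in \(M\). Since \(\pi\) is finite and \(\PP^1\times U\) is
normal, \(\Phi\) lifts to a morphism \(\psi:\PP^1\times U\to Y\).

Take a general \(\zeta\in U\), and put \(C=\psi(\PP^1\times\{\zeta\})\).
We claim that \(\pi\) is \'etale at every point of \(C\).

Suppose first that \(\Phi\) is \'etale at a point \(y\). Then the
composite
\[
  \widehat{\mathcal O}_{\Phi(y)}\longrightarrow
  \widehat{\mathcal O}_{\psi(y)}\longrightarrow
  \widehat{\mathcal O}_{y}
\]
is an isomorphism. The middle ring is a domain of dimension \(d\), because
\(Y\) is normal. The second arrow is surjective and so is an isomorphism.
Hence \(\pi\) is \'etale at \(\psi(y)\).

By Lemma~\ref{lem:focal}, the remaining points of
\(\PP^1\times\{\zeta\}\) lie on the \(R_j\). By
Lemma~\ref{lem:transposition}, the inertia groups of \(B_j\) lie in \(H\),
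which fixes every block. Thus \(\pi\) is \'etale over an open set meeting
every \(B_j\). The points of \(R_j\) whose images are outside this open
set form a subset of dimension at most \(d-2\). Such a subset cannot
dominate \(V'\), so our general line avoids it. This proves the claim.

The curve \(C\) maps isomorphically onto a line \(L\subset\PP^d\). By the
claim, \(C\) is both open and closed in \(\pi^{-1}(L)\).
Theorem~\ref{thm:bertini} now gives \(\pi^{-1}(L)=C\). So some fibre of
\(\pi\) consists of one point, at which \(\pi\) is \'etale, and \(\pi\)
has degree one. Therefore \(H\) is transitive. A transitive group
generated by transpositions is the full symmetric group.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:regular}, we may assume that \(P\) is regular. Put
\(\eta=d^{3rd}q^{-1/2}\). There is nothing to prove unless
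\(\eta\leq1\), so assume this.

For \(1\leq h\leq r\), let
\[
  W_h^\circ=\{(z_1,\dots,z_h)\in(V^\circ)^h:
  z_1,\dots,z_h\text{ distinct},\ \Phi(z_1)=\dots=\Phi(z_h)\}.
\]
Frobenius permutes the polynomials \(\Phi_j\) cyclically, so this variety
is defined over \(\F_q\). It is \'etale over \(\A^d\). Its geometric
components therefore correspond to the orbits of \(G\) on ordered
\(h\)-tuples of distinct points of the generic fibre. By \eqref{eq:D} we
have \(h\leq D\), and Theorem~\ref{thm:monodromy} shows that there is
exactly one orbit.

Thus the closure \(W_h\) is absolutely irreducible of dimension \(d\). It
is a component of a set defined by \((h-1)d\) equations of degree \(d\),
so its degree satisfies \(\delta\leq d^{(h-1)d}\). Consider the product of
the \(J(z_i)\), the \(\Phi_j(z_1)\) and, for each pair \(i<i'\), one
coordinate of \(z_i-z_{i'}\) that is not identically zero on \(W_h\). This
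product has degree at most \(2d^3\). It vanishes on
\(W_h\setminus W_h^\circ\) but not on all of \(W_h\). Hence
\(W_h\setminus W_h^\circ\) has at most \(2d^3\delta q^{d-1}\) rational
points. Since \(\eta\leq1\), Theorem~\ref{thm:CM} applies and gives
\begin{equation}\label{eq:count}
  |W_h^\circ(\F_q)|=(1+O(\eta))q^d.
\end{equation}

Let \(\nu^\circ(a)\) count the \(z\in V^\circ(\F_q)\) with
\(z!\equiv a\pmod P\). By Lemma~\ref{lem:formula} and \eqref{eq:count},
\begin{equation}\label{eq:moments}
  \frac1{q^d}\sum_{a\neq0}\binom{\nu^\circ(a)}h=\frac{1+O(\eta)}{h!}
  \qquad(0\leq h\leq r),
\end{equation}
the case \(h=0\) being trivial. For every integer \(n\geq0\), the
Bonferroni inequalities give
\[
  \Bigl|\mathbf 1_{n=m}
  -\sum_{h=m}^{r-1}(-1)^{h-m}\binom hm\binom nh\Bigr|
  \leq\binom rm\binom nr.
\]
Put \(n=\nu^\circ(a)\), sum over \(a\), and use \eqref{eq:moments}. We
obtain
\[
  \frac{|\{a\neq0:\nu^\circ(a)=m\}|}{q^d}
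  =\frac1{m!}\sum_{i=0}^{r-m-1}\frac{(-1)^i}{i!}
   +O\Bigl(\frac1{m!\,(r-m)!}+\eta\Bigr).
\]
By \eqref{eq:discard}, \(\nu^\circ(a)\) and \(\nu_P(a)\) differ for at most
\(d^2q^{d-1}\) classes \(a\). Completing the series for \(e^{-1}\) proves
\eqref{eq:main}.

If \(d\to\infty\) and \(d\log d=o(\log p)\), let \(r\) tend to infinity
slowly enough that \(\eta\to0\). The case \(m=0\) then gives the
asymptotic for \(|A_P|\).
\end{proof}

\begin{remark}
In the limit of Theorem~\ref{thm:main}, the set \(A_P\) has density
greater than \(1/2\) for regular \(P\). Hence every residue is a sum of
two factorials, and every nonzero residue is a product of two. The latter
statement is expected, but not known, in the integers \cite{GLS}. The
theorem also shows that, for each fixed \(m\), a positive proportion of
the classes contain \(m\) distinct factorials.
\end{remark}

\begin{remark}
The size of \(p\) is used to make the ramification tame and to keep
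integers up to \(d\) nonzero. The size of \(q\) is used to absorb the
degrees of the varieties \(W_h\). A result for fixed \(q\), which would
be the closest analogue of \eqref{eq:EG}, needs an input that goes beyond
the irreducibility of these varieties.
\end{remark}

\section*{Statement on the use of AI}

An AI system produced the arguments and the text of this paper. The
proofs have not been formally verified or independently refereed.

\begin{thebibliography}{99}

\bibitem{BBR}
E.~Bank, L.~Bary-Soroker and L.~Rosenzweig,
\emph{Prime polynomials in short intervals and in arithmetic
progressions}, Duke Math. J. \textbf{164} (2015), 277--295.

\bibitem{BLSS}
W.~D. Banks, F.~Luca, I.~E. Shparlinski and H.~Stichtenoth,
\emph{On the value set of \(n!\) modulo a prime},
Turkish J. Math. \textbf{29} (2005), 169--174.

\bibitem{BSD}
B.~J. Birch and H.~P.~F. Swinnerton-Dyer,
\emph{Note on a problem of Chowla}, Acta Arith. \textbf{5} (1959),
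417--423.

\bibitem{Bloom}
T.~F. Bloom, \emph{Erd\H{o}s Problem \#478},
\url{https://www.erdosproblems.com/478}.

\bibitem{CM}
A.~Cafure and G.~Matera,
\emph{Improved explicit estimates on the number of solutions of equations
over a finite field}, Finite Fields Appl. \textbf{12} (2006), 155--185.

\bibitem{Carlitz}
L.~Carlitz,
\emph{On certain functions connected with polynomials in a Galois field},
Duke Math. J. \textbf{1} (1935), 137--168.

\bibitem{CVZ}
C.~Cobeli, M.~V\^aj\^aitu and A.~Zaharescu,
\emph{The sequence \(n!\pmod p\)},
J. Ramanujan Math. Soc. \textbf{15} (2000), 135--154.

\bibitem{EG}
P.~Erd\H{o}s and R.~L. Graham,
\emph{Old and New Problems and Results in Combinatorial Number Theory},
Monogr. Enseign. Math. 28, Geneva, 1980.

\bibitem{GL}
T.~Gaffney and R.~Lazarsfeld,
\emph{On the ramification of branched coverings of \(\PP^n\)},
Invent. Math. \textbf{59} (1980), 53--58.

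\bibitem{GLS}
M.~Z. Garaev, F.~Luca and I.~E. Shparlinski,
\emph{Character sums and congruences with \(n!\)},
Trans. Amer. Math. Soc. \textbf{356} (2004), 5089--5102.

\bibitem{GSSV}
A.~Grebennikov, A.~Sagdeev, A.~Semchankau and A.~Vasilevskii,
\emph{On the sequence \(n!\bmod p\)},
Rev. Mat. Iberoam. \textbf{40} (2024), 637--648.

\bibitem{Hu1}
X.~Hu,
\emph{Factorial residues modulo a prime: beyond the square-root bound},
arXiv:2608.01781 (2026).

\bibitem{Hu2}
X.~Hu,
\emph{Lower bounds for some value sets over finite fields: incidence
geometry and Bourgain's group expansion theorem},
arXiv:2609.05652 (2026).

\bibitem{Jouanolou}
J.-P. Jouanolou, \emph{Th\'eor\`emes de Bertini et applications},
Progr. Math. 42, Birkh\"auser, 1983.

\bibitem{KM}
O.~Klurman and M.~Munsch,
\emph{Distribution of factorials modulo \(p\)},
J. Th\'eor. Nombres Bordeaux \textbf{29} (2017), 169--177.

\bibitem{Lewko}
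M.~Lewko,
\emph{A Szemer\'edi--Trotter theorem in arbitrary fields},
arXiv:2609.27023 (2026).

\bibitem{OT}
P.~Orlik and H.~Terao,
\emph{The number of critical points of a product of powers of linear
functions}, Invent. Math. \textbf{120} (1995), 1--14.

\bibitem{Thakur}
D.~S. Thakur,
\emph{Gamma functions for function fields and Drinfeld modules},
Ann. of Math. (2) \textbf{134} (1991), 25--64.

\bibitem{Varchenko}
A.~Varchenko,
\emph{Critical points of the product of powers of linear functions and
families of bases of singular vectors},
Compositio Math. \textbf{97} (1995), 385--401.

\bibitem{Xie}
L.~Xie, \emph{On a conjecture of Erd\H{o}s over function fields},
arXiv:2510.17612 (2025).

\end{thebibliography}

\end{document}
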